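\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\mink}{\varphi_{\mathrm{mink}}}
\newcommand{\mmink}{m_{\mathrm{mink}}}
\newcommand{\jp}[1]{\langle #1\rangle}
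\newcommand{\wh}{\widehat}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title[A short proof of late-time tails in two space dimensions]{A short proof of the late-time asymptotics of linear waves on radially symmetric stationary spacetimes of two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gautam recently proved that linear waves on small, stationary, radially symmetric perturbations of $(2+1)$-dimensional Minkowski space behave at late times like a multiple of $u^{-1/2}v^{-1/2}$. We give a short proof of this theorem. It rests on one $r^p$-weighted estimate, commuted with the scaling vector field and applied to explicit integrals of the solution. The proof needs no elliptic theory, no iteration of energy decay, and no energy estimate for the equation with the critical potential. It also gives a better error term and allows long-range perturbations.
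\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This paper concerns the late-time behaviour of solutions of
\begin{equation}\label{wave}
\Box_g\varphi=0,
\end{equation}
where $g$ is a Lorentzian metric on $\R^{2+1}$. Our purpose is to give a short and self-contained proof of the following theorem of Gautam \cite{Gau}.

\begin{theorem}[Late-time asymptotics, rough version]\label{rough}
Suppose that $g$ is stationary, radially symmetric, asymptotically flat, and close to the Minkowski metric. Let $r$ be the area radius, $T$ the stationary Killing field, and $u,v$ the double null coordinates of Section~\ref{sec:metric}. There are $\gamma>0$ and a linear functional $\fL$ of the initial data such that every solution of \eqref{wave} with sufficiently regular and decaying hyperboloidal data satisfies
\[
\bigl|(uT)^M(r\partial_v)^N\bigl(\varphi-\fL[\varphi]u^{-1/2}v^{-1/2}\bigr)\bigr|\le C_{N,M}\,u^{-1/2-\gamma}v^{-1/2}\qquad(N,M\ge0)
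\]
to the future of the data. The constant $C_{N,M}$ is bounded by a weighted Sobolev norm of the data.
\end{theorem}

The precise statement is Theorem~\ref{main}. Corollary~\ref{cor} restates it with the hypotheses and norms of \cite{Gau}.

\begin{remark}[Comparison of the statements]
In \cite{Gau} the metric approaches the flat one at a rate $r^{-a}$ with $a>1$, and $\gamma$ is a number at most $1/12$ that depends on the foliation. We allow any $a>0$ and any $0<\gamma<\min(a,1/2)$, provided the perturbation is small in terms of these numbers. Our data norm is bounded by that of \cite{Gau}. As there, the smallness required of the perturbation does not depend on $N$ or $M$.
\end{remark}

\begin{remark}[Comparison of the proofs]
Let $\varphi_0$ be the radially symmetric part of $\varphi$. The equation for $r^{1/2}\varphi_0$ contains the potential $-\frac14r^{-2}$, for which the usual integrated energy estimates fail \cite[App.~A]{Gau}. The proof in \cite{Gau} meets this difficulty with a coupled system of energy, Morawetz, and $r^p$-weighted estimates for $\varphi_0$ and $\Psi_0=r^{1/2}\partial_r\varphi_0$. It derives energy decay by interpolation and iteration, and it constructs time integrals by solving elliptic problems followed by auxiliary Cauchy problems. Further interpolation arguments then lead to pointwise bounds.

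Of these steps we keep only the $r^p$-weighted estimate for fields whose potential has a good sign. Apart from it we use Hardy's inequality on the half-line, Sobolev's inequality on a fixed box, and integration along outgoing light rays. The whole argument occupies Sections~\ref{sec:energy}--\ref{sec:asymptotics}.
\end{remark}

\subsection{Related results}
\subsubsection{Late-time tails in three and more space dimensions}
Precise tails on stationary backgrounds were obtained in physical space by Angelopoulos--Aretakis--Gajic \cite{AAG}, building on the $r^p$-method of Dafermos--Rodnianski \cite{DR}, and by spectral methods by Hintz \cite{Hin}. Luk--Oh \cite{LO} treat dynamical backgrounds in odd space dimensions. For inverse-square potentials, see Gajic \cite{Gaj}, whose method is the one adapted in \cite{Gau}, as well as \cite{GV,VdM}.

\subsubsection{Linear waves in two space dimensions}
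Ikehata \cite{Ike} proves local energy decay for equations with variable coefficients. For the spectral approach, see Green \cite{Gre}, Christiansen--Datchev \cite{CD}, and Christiansen--Datchev--Yang \cite{CDY}. A longer survey is given in \cite[Sec.~1.1]{Gau}. To our knowledge, \cite{Gau} contains the only previous proof of Theorem~\ref{rough}.

\subsubsection{Origins of the techniques}
From \cite{Gau} we take the splitting into radial and non-radial parts, the class of good fields together with the use of the multiplier $r^p\partial_v$ up to the axis, and the subtraction of the Minkowskian solution. The passage from the potential $-\frac14r^{-2}$ to $+\frac34r^{-2}$, a Darboux transformation between Bessel operators, was brought to this problem in \cite{Gau} through the field $\Psi_0$.

Time integrals go back to Morawetz \cite{Mor}, and they are central to \cite{AAG,Gaj,Gau}. The idea of avoiding an elliptic problem by integrating from the initial surface, at the price of a static source, is due to Ikehata--Matsuyama \cite{IM}. The use of the scaling field and the equation to control other weighted derivatives is due to Klainerman--Sideris \cite{KS}; see also \cite{Luk,KW}. Metcalfe--Tataru--Tohaneanu \cite{MTT} combine it with spacetime estimates and Sobolev inequalities on dyadic regions, as we do.

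What is new here is the way these devices are put together. In particular, the radial part of the solution is recovered by differentiating one explicit good field, so that it needs no energy estimate of its own.

\subsection{Outline of the proof}
For this outline let $g$ be the Minkowski metric, so that $u=\frac12(t-r)$ and $v=\frac12(t+r)$. Write $\psi=r^{1/2}\varphi$, and let $\psi_{\ge1}$ be its non-radial part.

\subsubsection{One estimate for good fields}
Suppose that
\[
\partial_u\partial_v\Phi+r^{-2}(\alpha-\partial_\theta^2)\Phi=H,
\]
where either $\alpha=-1/4$ and $\Phi$ has mean zero on circles, or $\alpha=3/4$ and $\Phi$ is radial. For $0<p<2$, the multiplier $r^p\partial_v$ bounds the spacetime integral of $r^{p-3}\Phi^2$. After commuting with scaling and rotation, and using the equation, we obtain the same bound for all derivatives of $\Phi$ along $uT$, $r\partial_v$, and $\partial_\theta$. Sobolev's inequality gives $|\Phi|\lesssim u^{-1/2}r^{1-p/2}$ if the initial flux and the integral of $r^{p+1}H^2$ are finite, with their higher-order versions. Every $T$-derivative gains a factor $u^{-1}$. We use this estimate three times:
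\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
Good field & $p$ & Source $H$ & What it controls\\
\hline
$\int\psi_{\ge1}\dd t$ & $1+2\gamma$ & static, given by the data & $\partial_v\psi_{\ge1}$\\
$u\psi_{\ge1}$ & $1$ & $\partial_v\psi_{\ge1}$ & $\varphi_{\ge1}$ in $\{r\le u\}$\\
$r^{-1/2}\wh m$ & $2\gamma$ & explicit, zero on Minkowski space & $\varphi_0-\fL u^{-1/2}v^{-1/2}$
\end{tabular}
\end{center}

\subsubsection{The non-radial part}
We integrate $\psi_{\ge1}$ in time from the initial surface. The resulting source does not decay, which costs a factor $u^{1/2}$, but differentiating in time gains $u^{-1}$. This gives a bound for $\partial_v\psi_{\ge1}$ that is integrable in $v$ towards null infinity. Since $\partial_v\psi_{\ge1}$ is the source for $u\psi_{\ge1}$, a second application gives the bound near the axis.

\subsubsection{The radial part}
Let $m=\int_0^r\varphi_0\,r\dd r$ be the mass of the solution in a disc. Then $r^{-1/2}m$ is a good field with $\alpha=3/4$, and $\varphi_0=r^{-1}\partial_rm$. Along the initial surface, $\partial_vm$ tends to a constant $2\fL$, and the initial flux of $r^{-1/2}m$ is infinite unless $\fL=0$. This is where the tail comes from. The mass $\wh m$ of $\varphi_0-\fL u^{-1/2}v^{-1/2}$ has finite flux for $p=2\gamma$, and the resulting bound improves on $u^{-1/2}v^{-1/2}$ by the factor $u^{-\gamma}$.

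\section{Preliminaries}
\subsection{Notation and conventions}
We write $\jp r=(1+r^2)^{1/2}$. As in \cite{Gau}, the notation $f(r)=\cO(w(r))$ means that $|(r\partial_r)^jf|\le C_jw$ for every $j\ge0$. Fix numbers
\[
a>0,\qquad 0<\gamma<\min(a,1/2).
\]
Implicit constants may depend on $a$, $\gamma$, the number of derivatives, the function $h$ below, and the constants $C_j$ in \eqref{metric}. The parameter $\epsilon$ in \eqref{metric} is small in terms of $a$, $\gamma$, and $C_0,C_1,C_2$ only.

We use Hardy's inequality \cite[Thm.~330]{HLP} in the form
\begin{equation}\label{hardy}
\int_0^\infty x^{s-1}f(x)^2\dd x\le\frac4{s^2}\int_0^\infty x^{s+1}f'(x)^2\dd x .
\end{equation}
It holds for $f\in C^1(0,\infty)$ if either $s>0$ and $f(\infty)=0$, or $s<0$ and $f(0)=0$.

\subsection{Assumptions on the metric}\label{sec:metric}
We consider smooth metrics on $\R^{2+1}$ of the form
\begin{equation}\label{metric}
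g=-A(r)^2\dd t^2+B(r)^2\dd r^2+r^2\dd\theta^2,\qquad A,B=1+\cO(\epsilon\jp r^{-a}).
\end{equation}
Lowering $a$ weakens the hypothesis, so outside Corollary~\ref{cor} and the appendix we assume $\gamma<a\le1/2$. Set
\[
\rho\coloneqq\int_0^r\frac{B(s)}{A(s)}\dd s,\qquad u\coloneqq\tfrac12(t-\rho),\qquad v\coloneqq\tfrac12(t+\rho)=u+\rho,\qquad\mink\coloneqq u^{-1/2}v^{-1/2}.
\]
From now on $r$ is a function of $\rho$, and a prime denotes $\mathrm d/\mathrm d\rho$. Since $r'=A/B$ and $\rho/r=\int_0^1(B/A)(sr)\dd s$, we have
\begin{equation}\label{symbols}
r/\rho,\ r',\ A=1+\cO(\epsilon\jp\rho^{-a}),
\end{equation}
and the meaning of $\cO$ is the same whether one uses $r\partial_r$ or $\rho\partial_\rho$. In the coordinates $(t,\rho,\theta)$,
\begin{equation}\label{box}
\Box\coloneqq A^2\Box_g=-\partial_t^2+r^{-1}\partial_\rho(r\partial_\rho)+A^2r^{-2}\partial_\theta^2 .
\end{equation}

\subsection{The initial surface and spacetime regions}
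Let $h:[0,\infty)\to(0,2)$ be smooth, with $h=\cO(\jp r^{-1-\eta})$ for some $\eta>0$. Define
\[
u_\Sigma(\rho)\coloneqq1+\frac12\int_{r(\rho)}^\infty h(s)\dd s,\qquad\tau\coloneqq u-u_\Sigma(\rho),
\]
\[
\Sigma\coloneqq\{\tau=0\},\qquad\cR\coloneqq\{\tau\ge0\},\qquad\cR(U)\coloneqq\cR\cap\{u\le U\}.
\]
This is the setting of \cite[Sec.~2.3]{Gau}, without the further conditions imposed there on $h$. In $\cR$ we have $1\le u\sim1+\tau$. Because $u_\Sigma$ is decreasing, a point of $\cR$ stays in $\cR$ when $u$ is increased with $\rho$ fixed, or $\rho$ is increased with $u$ fixed. The surface $\Sigma$ is the graph of $t_\Sigma(\rho)\coloneqq2u_\Sigma(\rho)+\rho$, whose slope $k\coloneqq t_\Sigma'$ satisfies
\begin{equation}\label{slope}
1-k=r'h=\cO(\jp\rho^{-1}).
\end{equation}
Integrals over $\Sigma$ are taken with respect to $\mathrm d\rho\dd\theta$, and spacetime integrals with respect to $\mathrm du\dd v\dd\theta=\mathrm du\dd\rho\dd\theta$.

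\subsection{Vector fields}
With $\partial_t,\partial_\rho,\partial_\theta$ as in \eqref{box}, put
\[
T\coloneqq\partial_t,\qquad L\coloneqq T+\partial_\rho=\partial_v,\qquad\Lb\coloneqq T-\partial_\rho=\partial_u,\qquad X\coloneqq\partial_\rho+kT=L-(1-k)T.
\]
The field $X$ is tangent to the level sets of $\tau$. We measure regularity with
\[
Y\coloneqq2uT,\qquad R\coloneqq\rho L,\qquad\Omega\coloneqq\partial_\theta .
\]
These are the coordinate vector fields of $(\log u,\log\rho,\theta)$, so they commute. The sum $S\coloneqq Y+R=t\partial_t+\rho\partial_\rho$ is the scaling field. We write
\[
\Gamma^\alpha\coloneqq Y^{\alpha_1}R^{\alpha_2}\Omega^{\alpha_3},\qquad|f|_n\coloneqq\sum_{|\alpha|\le n}|\Gamma^\alpha f|,
\]
with $|f|_n=0$ for $n<0$. If $w$ is a product of real powers of $u,v,\rho,r$, the Leibniz rule gives
\[
|wf|_n\sim w|f|_n,\qquad|Tf|_n\lesssim u^{-1}|f|_{n+1},\qquad|Lf|_n\lesssim\rho^{-1}|f|_{n+1}.
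\]
We use these three facts without comment.

Let $\overline f$ denote the $t$-independent function that agrees with $f$ on $\Sigma$. Then
\begin{equation}\label{trace}
|\overline f|_n\lesssim|f|_n\lesssim|\overline f|_n+|Tf|_{n-1}\qquad\text{on }\Sigma .
\end{equation}
Indeed, $|\overline f|_n=\sum_{i+l\le n}|(\rho X)^i\Omega^lf|$ on $\Sigma$, while $R=\rho X+\cO(1)T$ by \eqref{slope}, and $Y=2uT$ with $u\sim1$ on $\Sigma$.

\subsection{Scalar fields and expressions for the wave equation}
We write $f_0$ for the average of $f$ over $\theta$, and $f_{\ge1}\coloneqq f-f_0$. We call $f$ \emph{radial} if $f=f_0$ and \emph{non-radial} if $f=f_{\ge1}$. Define
\[
P_\pm\coloneqq\Lb L+\rho^{-2}Q_\pm,\qquad Q_\pm\coloneqq q_\pm-q\,\Omega^2,
\]
with the following coefficients, whose sizes come from \eqref{symbols}:
\[
q_-\coloneqq\rho^2\frac{(r^{1/2})''}{r^{1/2}}=-\frac14+\cO(\epsilon),\qquad
q_+\coloneqq\rho^2\frac{(r^{-1/2})''}{r^{-1/2}}=\frac34+\cO(\epsilon),\qquad
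q\coloneqq\frac{A^2\rho^2}{r^2}=1+\cO(\epsilon).
\]

\begin{lemma}[Expressions for the operators $P_\pm$]
With $\psi\coloneqq r^{1/2}\varphi$, and for radial $f$, we have
\begin{equation}\label{conj}
P_-\psi=-r^{1/2}\Box\varphi,\qquad P_+(r^{-1/2}f)=r^{-1/2}\Bigl(T^2-\partial_\rho^2+\frac{r'}r\partial_\rho\Bigr)f.
\end{equation}
Moreover,
\begin{align}
\rho^2P_\pm&=2\rho RT-R^2+R+Q_\pm,\label{PR}\\
P_\pm&=\cF T-X^2+\rho^{-2}Q_\pm,\qquad\text{where }\cF\coloneqq(1-k^2)T+2kX+k'.\label{PX}
\end{align}
\end{lemma}
\begin{proof}
The identities \eqref{conj} follow from \eqref{box} and $\Lb L=T^2-\partial_\rho^2$. For \eqref{PR}, use $\Lb=2T-L$ and $\rho^2L^2=R^2-R$. For \eqref{PX}, expand $\partial_\rho^2=(X-kT)^2$.
\end{proof}

\subsection{The initial data norm}
Given a solution $\varphi$, let
\[
F\coloneqq\overline{\cF\psi}.
\]
This is a function of $(\rho,\theta)$ determined by the Cauchy data on $\Sigma$. For $n\ge1$ define
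\begin{equation}\label{norm}
\|\varphi\|_n^2\coloneqq\sup_\Sigma|\psi|_n^2+\int_\Sigma\Bigl(\rho^{2\gamma-2}|\psi|_n^2+\rho^{2\gamma+1}|(1-k)\overline\psi|_n^2+\rho^{2\gamma+2}|F|_n^2\Bigr)
\end{equation}
and
\begin{equation}\label{Ldef}
\fL=\fL[\varphi]\coloneqq\frac12\int_0^\infty r^{1/2}F_0\dd\rho .
\end{equation}
The last integral converges absolutely, and $|\fL|\lesssim\|\varphi\|_1$. To see this, use $|F|\lesssim\rho^{-1}\sup_\Sigma|\psi|_1$ for $\rho\le1$ and the Cauchy--Schwarz inequality for $\rho\ge1$. The renormalized solution is
\[
\wh\varphi\coloneqq\varphi-\fL\mink,\qquad\wh\psi\coloneqq r^{1/2}\wh\varphi .
\]

\section{Precise statement of the main result}

\begin{theorem}[Main theorem, precise version]\label{main}
Let $a>0$ and $0<\gamma<\min(a,1/2)$, and let $g$ satisfy \eqref{metric} with $\epsilon$ sufficiently small. Then for every $n\ge4$ and every solution $\varphi\in C^\infty(\cR)$ of \eqref{wave} with $\|\varphi\|_n<\infty$,
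\begin{equation}\label{main-est}
\bigl|\varphi-\fL[\varphi]\mink\bigr|_{n-4}\lesssim u^{-1/2-\gamma}v^{-1/2}\|\varphi\|_n\qquad\text{in }\cR .
\end{equation}
\end{theorem}

The proof is completed in Section~\ref{sec:end}.

\begin{corollary}[The main theorem of \cite{Gau}]\label{cor}
Assume the hypotheses of \cite[Sec.~3]{Gau}, so that in particular $a>1$ and $\epsilon$ is sufficiently small. Let $\mathbf D_{n,\delta}$ be the quadratic data norm of \cite[Sec.~2.7.4]{Gau}. For all $N,M\ge0$ and $0<\delta\le1/2$,
\[
\bigl|T^M(rL)^N(\varphi-\fL[\varphi]\mink)\bigr|\lesssim\mink\,(1+\tau)^{-M-1/4}\,\mathbf D_{N+M+4,\delta}[\varphi]^{1/2}\qquad\text{in }\cR,
\]
and $\fL$ coincides with the functional defined in \cite{Gau}.
\end{corollary}
\begin{proof}
We have $|T^M(rL)^Nf|\lesssim u^{-M}|f|_{N+M}$ and $u\sim1+\tau$. Apply Theorem~\ref{main} with $\gamma=1/4$ and $n=N+M+4$. The norms and the functionals are compared in Lemmas~\ref{norms} and~\ref{same-L}.
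\end{proof}

\begin{remark}[The right-hand side in \cite{Gau}]
In \cite{Gau} the exponent $1/4$ is replaced by a number $\delta_h\le1/12$. We read the data norm there so that both sides have the same homogeneity: every summand of $\mathbf D$ is squared, and a square root is taken. Its index is printed as $\min(1,N)+M+4$, where the proof in \cite[Sec.~7.2]{Gau} gives $\max(1,N)+M+4$. The latter must be meant, since the left-hand side contains $N$ derivatives of the data on $\Sigma$.
\end{remark}

\section{The energy estimate}\label{sec:energy}
This section contains the only energy estimate of the paper. It holds for the following fields, which form a subclass of those considered in \cite[Sec.~4.1]{Gau}.

\begin{definition}[Good fields]
A \emph{good field} is a function $\Phi$ on $\cR$ such that $\rho^{-3/2}\Phi$ is smooth in $(t,\rho,\theta)$ up to $\rho=0$, and which is either radial or non-radial. We write $(P,Q)=(P_+,Q_+)$ in the radial case and $(P,Q)=(P_-,Q_-)$ in the non-radial case. The \emph{source} of $\Phi$ is $H\coloneqq P\Phi$, and its \emph{initial flux} is
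\[
\cI_{p,n}[\Phi]\coloneqq\int_\Sigma\rho^{p-2}\Bigl(|R\Phi|_n^2+\jp\rho^{-1}\bigl(|\Phi|_n^2+|\Omega\Phi|_n^2\bigr)\Bigr).
\]
\end{definition}

By \eqref{PR}, a good field satisfies
\begin{equation}\label{RT}
\rho|RT\Phi|_j\lesssim|\Phi|_{j+2}+\rho^2|H|_j\qquad(j\ge0).
\end{equation}

\begin{proposition}[$r^p$-weighted estimate commuted with scaling]\label{energy}
Let $\Phi$ be a good field with source $H$. Fix $0<p\le1+2\gamma$ and $n\ge2$, and put
\[
\cB(U)\coloneqq\cI_{p,n}[\Phi]+\int_{\cR(U)}\rho^{p+1}|H|_n^2 .
\]
Then for $U\ge1$,
\begin{equation}\label{integrated}
\int_{\cR(U)}\rho^{p-3}\bigl(|\Phi|_n^2+v^2|RT\Phi|_{n-2}^2\bigr)\lesssim_p\cB(U),
\end{equation}
and at every point of $\cR$,
\begin{equation}\label{pointwise}
|\Phi|_{n-2}^2+v^2|RT\Phi|_{n-4}^2\lesssim_p u^{-1}\rho^{2-p}\,\cB(2u).
\end{equation}
\end{proposition}

\begin{proof}
\step{Step 1: The multiplier $\rho^pL$.} We claim that
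\begin{equation}\label{basic}
\cN[\Phi]\coloneqq\int_{\cR(U)}\rho^{p-3}\bigl(\Phi^2+(R\Phi)^2+(\Omega\Phi)^2\bigr)\lesssim\cI_{p,0}[\Phi]+\int_{\cR(U)}\rho^{p+1}H^2 .
\end{equation}
Let $e\coloneqq q_\pm\Phi^2+q(\Omega\Phi)^2$ and $\tilde e\coloneqq(2-p)e-\rho q_\pm'\Phi^2-\rho q'(\Omega\Phi)^2$. Since $L\rho=1$ and $\Lb\rho=-1$,
\begin{equation}\label{identity}
2\rho^p(L\Phi)H=\Lb\bigl(\rho^p(L\Phi)^2\bigr)+L(\rho^{p-2}e)-\Omega\bigl(2\rho^{p-2}q\,L\Phi\,\Omega\Phi\bigr)+\rho^{p-3}\bigl(p(R\Phi)^2+\tilde e\bigr).
\end{equation}
For small $\epsilon$ we have
\[
\int_{S^1}e\dd\theta\sim\int_{S^1}\tilde e\dd\theta\sim\int_{S^1}\bigl(\Phi^2+(\Omega\Phi)^2\bigr)\dd\theta .
\]
This follows from $2-p\ge1-2\gamma>0$, together with $q_+=\frac34+\cO(\epsilon)$ in the radial case, and with $q_-=-\frac14+\cO(\epsilon)$ and $\int_{S^1}\Phi^2\le\int_{S^1}(\Omega\Phi)^2$ in the non-radial case. No further smallness of $\epsilon$ is needed in the paper.

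Integrate \eqref{identity} over the compact region $\cR(U)\cap\{v\le V\}$. The axis contributes nothing, since the fluxes there are $O(\rho^{p+1})$. The terms on $\{u=U\}$ and $\{v=V\}$ are non-negative. Along $\Sigma$ we have $\mathrm dv=\frac12(1+k)\dd\rho$ and $\mathrm du=-\frac12(1-k)\dd\rho$, so by \eqref{slope} the term on $\Sigma$ is $O(\cI_{p,0}[\Phi])$. Finally,
\[
2\rho^p|(L\Phi)H|\le\frac p2\rho^{p-3}(R\Phi)^2+\frac2p\rho^{p+1}H^2 .
\]
Absorbing the first term and letting $V\to\infty$ gives \eqref{basic}.

\step{Step 2: Commutation with $S$ and $\Omega$.} Let $j+l\le n$. The field $S^j\Omega^l\Phi$ is good. Since $S$ commutes with $\rho^2\Lb L$,
\[
\rho^2P(S^j\Omega^l\Phi)=S^j\Omega^l(\rho^2H)-\sum_{i<j}\binom ji\bigl((S^{j-i}q_\pm)-(S^{j-i}q)\,\Omega^2\bigr)S^i\Omega^l\Phi .
\]
The coefficients in the sum are bounded, so \eqref{basic} gives
\[
\cN[S^j\Omega^l\Phi]\lesssim\cB(U)+\sum_{i<j}\bigl(\cN[S^i\Omega^l\Phi]+\cN[S^i\Omega^{l+1}\Phi]\bigr).
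\]
Here $i+l+1\le n$. Induction on $j$ shows that $\cN[S^j\Omega^l\Phi]\lesssim\cB(U)$ whenever $j+l\le n$.

\step{Step 3: The remaining derivatives.} Substitute $2T=u^{-1}(S-R)$ into \eqref{PR} and use $u+\rho=v$. This gives
\[
R^2\Phi=\frac\rho vRS\Phi+\frac uv\bigl(R\Phi+Q\Phi-\rho^2H\bigr).
\]
The coefficients $\rho/v$, $u/v$, $q_\pm$, $q$ are bounded together with all their $\Gamma$-derivatives. For $i\ge2$, apply $R^{i-2}S^j\Omega^l$ to this identity. It bounds $R^iS^j\Omega^l\Phi$ by $\rho^2|H|_{i+j+l-2}$ and by terms $R^{i'}S^{j'}\Omega^{l'}\Phi$ with $i'<i$ and $i'+j'+l'\le i+j+l$. By induction on $i$, and since $Y=S-R$,
\[
|\Phi|_n\lesssim\sum_{j+l\le n}\bigl(|S^j\Omega^l\Phi|+|RS^j\Omega^l\Phi|\bigr)+\rho^2|H|_n .
\]
With Step 2, this bounds the first term in \eqref{integrated}. The second follows from it, because $v=u+\rho$ and \eqref{RT} give $v|RT\Phi|_{n-2}\lesssim|\Phi|_n+\rho^2|H|_n$.

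\step{Step 4: The pointwise bound.} Let $(u_1,\rho_1,\theta_1)\in\cR$ with $\rho_1>0$. The box
\[
K\coloneqq\{u_1\le u\le2u_1,\ \rho_1\le\rho\le2\rho_1\}
\]
lies in $\cR(2u_1)$. In the coordinates $(\log u,\log\rho,\theta)$ it is a translate of $[0,\log2]^2\times S^1$. The embedding $H^2\subset L^\infty$ in three dimensions therefore gives
\[
\sup_K|f|_j^2\lesssim(u_1\rho_1)^{-1}\int_K|f|_{j+2}^2 .
\]
Take $f=\Phi$ and $f=vRT\Phi$, and use \eqref{integrated}.
\end{proof}

\section{Constructing integrals of the solution}\label{sec:integrals}
The functions $\varphi_0$ and $\varphi_{\ge1}$ solve \eqref{wave}, and their norms are $O(\|\varphi\|_n)$. By linearity, it suffices to prove Theorem~\ref{main} under the following assumptions, which are in force until the end of Section~\ref{sec:asymptotics}:
\begin{equation}\label{standing}
\Box\varphi=0,\qquad n\ge4,\qquad\|\varphi\|_n\le1,\qquad\varphi\text{ is either radial or non-radial.}
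\end{equation}
In each case we now build a good field by integration and apply Proposition~\ref{energy} to it.

\subsection{The time integral of a non-radial solution}

\begin{proposition}[Estimates from the time integral]\label{nonradial}
Let $\varphi$ be non-radial, and set
\[
\Phi(t,\rho,\theta)\coloneqq\int_{t_\Sigma(\rho)}^t\psi(s,\rho,\theta)\dd s .
\]
Then $\cI_{1+2\gamma,n}[\Phi]\lesssim1$, and
\begin{equation}\label{nonradial-est}
\int_{\cR(U)}\rho^{2\gamma-2}v^2|R\psi|_{n-2}^2\lesssim U\quad(U\ge1),\qquad v|R\psi|_{n-4}\lesssim\rho^{1/2-\gamma}\quad\text{in }\cR .
\end{equation}
\end{proposition}

\begin{proof}
\step{Step 1: The source.} A smooth non-radial function vanishes on the axis, so $\psi$ and $\Phi$ are good fields. Since $TP_-\Phi=P_-\psi=0$, the source of $\Phi$ is independent of $t$. On $\Sigma$, the function $\Phi$ and its tangential derivatives vanish, so \eqref{PX} gives $P_-\Phi=\cF\psi$ there. Hence $P_-\Phi=F$ in $\cR$.

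\step{Step 2: The initial flux.} By \eqref{trace}, $|\Phi|_{n+1}\lesssim|\psi|_n\le1$ on $\Sigma$. As $\rho^{2\gamma-1}\jp\rho^{-1}$ is integrable on $(0,\infty)$, it only remains to bound the integral of $\rho^{2\gamma-1}|R\Phi|_n^2$ over $\Sigma\cap\{\rho\ge1\}$. On $\Sigma$ we have $R\Phi=\rho(1-k)\psi$. Thus \eqref{trace} and \eqref{RT} give
\[
|R\Phi|_n\lesssim\rho|(1-k)\overline\psi|_n+|RT\Phi|_{n-1}\lesssim\rho|(1-k)\overline\psi|_n+\rho^{-1}+\rho|F|_{n-1},
\]
and the required bound follows from \eqref{norm}.

\step{Step 3: Conclusion.} Apply Proposition~\ref{energy} with $p=1+2\gamma$. By \eqref{norm} we have $\int_{\cR(U)}\rho^{2\gamma+2}|F|_n^2\le U$, so $\cB(U)\lesssim U$. Since $T\Phi=\psi$, we obtain \eqref{nonradial-est}.
\end{proof}

\subsection{The mass of a radial solution}

\begin{lemma}[The mass function]\label{mass}
Let $\varphi$ be radial. There is a radial function $m$ on $\cR$, with $\rho^{-2}m$ smooth in $(t,\rho)$ up to $\rho=0$, such that
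\begin{equation}\label{m-relations}
\partial_\rho m=r\varphi,\qquad T^2m=r\partial_\rho\varphi,\qquad LTm=rL\varphi .
\end{equation}
On $\Sigma$ it satisfies
\begin{equation}\label{Lm}
Lm-2\fL=(1-k)r\varphi-W,\qquad\text{where }W(\rho)\coloneqq\int_\rho^\infty r^{1/2}F\dd\rho .
\end{equation}
\end{lemma}

\begin{proof}
We work in the simply connected region $\{\rho\ge0,\ t\ge t_\Sigma(\rho)\}$. By \eqref{box}, the form $r(\partial_\rho\varphi\dd t+T\varphi\dd\rho)$ is closed. It vanishes on the axis, so it equals $\mathrm d\mu$ for a smooth $\mu$ that vanishes on the axis. The form $\mu\dd t+r\varphi\dd\rho$ is then closed and vanishes on the axis too. It therefore equals $\mathrm dm$ for a smooth $m$ that vanishes there to second order. This gives \eqref{m-relations}.

Using $\partial_\rho=X-kT$, we compute
\[
X(\mu+kr\varphi)=r(1-k^2)T\varphi+2krX\varphi+(kr)'\varphi=r^{1/2}\cF\psi .
\]
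Integrating along $\Sigma$ from the axis gives $\mu+kr\varphi=2\fL-W$. Since $Lm=\mu+r\varphi$, this is \eqref{Lm}.
\end{proof}

\begin{remark}[Relation to the field $\Psi_0$]
By \eqref{m-relations}, $T^2(r^{-1/2}m)=r^{1/2}\partial_\rho\varphi$, which is the field $\Psi_0$ of \cite{Gau}. So $r^{-1/2}m$ is an explicit second time integral of $\Psi_0$. In \cite{Gau} a renormalized second time integral is constructed by elliptic theory and used to control error terms in the energy estimates for $\varphi_0$. Here we read off $\varphi_0$ from it directly.
\end{remark}

The Minkowskian counterpart of $m$ is
\[
\mmink\coloneqq2t-2\sqrt{t^2-\rho^2}=2(\sqrt v-\sqrt u)^2=\frac{2\rho^2}{(\sqrt u+\sqrt v)^2}.
\]
It satisfies \eqref{m-relations} with $(\rho,\mink)$ in place of $(r,\varphi)$, and $L\mmink=2-2\sqrt{u/v}$. We set $\wh m\coloneqq m-\fL\mmink$, so that
\begin{equation}\label{recover}
r\wh\varphi=\partial_\rho\wh m+\fL(\rho-r)\mink,\qquad rL\wh\varphi=LT\wh m+\fL(\rho-r)L\mink .
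\end{equation}

\begin{proposition}[Estimate for the renormalized mass]\label{radial}
Let $\varphi$ be radial, and set $\Phi\coloneqq r^{-1/2}\wh m$. Then
\begin{equation}\label{radial-est}
|\Phi|_{n-2}+v|RT\Phi|_{n-4}\lesssim u^{-1/2}\rho^{1-\gamma}\qquad\text{in }\cR .
\end{equation}
\end{proposition}

\begin{proof}
The field $\Phi$ is good. By Proposition~\ref{energy} with $p=2\gamma$, it suffices to show that $\cB(U)\lesssim1$ for all $U$.

\step{Step 1: The source.} By \eqref{conj} and \eqref{m-relations}, $P_+(r^{-1/2}m)=0$. The same computation for $\mmink$ gives
\[
H=P_+\Phi=-\fL\,r^{-1/2}\Bigl(\frac{\rho r'}r-1\Bigr)\mink .
\]
Hence $|H|_n\lesssim\rho^{-1/2-a}\mink$ by \eqref{symbols}. Substituting $\rho=us$ and using $-1<2\gamma-2a<0$, we get
\[
\int_\cR\rho^{2\gamma+1}|H|_n^2\lesssim\int_1^\infty u^{2\gamma-2a-1}\dd u\int_0^\infty\frac{s^{2\gamma-2a}}{1+s}\dd s\lesssim1 .
\]

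\step{Step 2: The initial flux.} All estimates in this step are on $\Sigma$. We have
\begin{equation}\label{flux-m}
\cI_{2\gamma,n}[\Phi]\lesssim\int_\Sigma\rho^{2\gamma-1}|L\wh m|_n^2+\int_\Sigma\rho^{2\gamma-3}|\wh m|_n^2 .
\end{equation}
Write $L\wh m=(Lm-2\fL)+2\fL\sqrt{u/v}$, and apply \eqref{trace} to $Lm-2\fL$. Its values on $\Sigma$ are given by \eqref{Lm}, and its $T$-derivative is $rL\varphi$. Therefore
\[
|L\wh m|_n\lesssim|W|+\rho^{3/2}|F|_{n-1}+\rho^{-1/2}|\psi|_n+\jp\rho^{-1/2}.
\]
Hardy's inequality \eqref{hardy} with $s=2\gamma$ gives $\int_\Sigma\rho^{2\gamma-1}W^2\lesssim\int_\Sigma\rho^{2\gamma+2}F^2$. By \eqref{norm}, the first integral in \eqref{flux-m} is $O(1)$.

For the second, let $|\alpha|\le n$. The only non-zero commutators of $L,T$ with $Y,R,\Omega$ are $[L,R]=L$ and $[T,Y]=T$. Using $X=L-(1-k)T$, and then $T\wh m=L\wh m-r\varphi+\fL\rho\mink$, we obtain
\[
|X\Gamma^\alpha\wh m|\lesssim|L\wh m|_n+\jp\rho^{-1}|T\wh m|_n\lesssim|L\wh m|_n+\jp\rho^{-1/2}.
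\]
Since $\Gamma^\alpha\wh m$ vanishes on the axis, \eqref{hardy} with $s=2\gamma-2$ gives
\[
\int_\Sigma\rho^{2\gamma-3}|\wh m|_n^2\lesssim\int_\Sigma\rho^{2\gamma-1}\bigl(|L\wh m|_n^2+\jp\rho^{-1}\bigr)\lesssim1 .\qedhere
\]
\end{proof}

\section{Late-time asymptotics}\label{sec:asymptotics}
We first bound $\wh\varphi$ in the region $\{\rho\le u\}$ and $R\wh\psi$ everywhere, and then integrate towards null infinity. Along an outgoing ray, where $u$ and $\theta$ are fixed, $R$ acts as $\rho\,\mathrm d/\mathrm d\rho$, and it commutes with $\Gamma^\alpha$. So for two points of $\cR$ on the same ray, with $0<\rho_1\le\rho_2$,
\begin{equation}\label{ray}
\Bigl||f|_j(\rho_2)-|f|_j(\rho_1)\Bigr|\le\int_{\rho_1}^{\rho_2}|Rf|_j\,\frac{\mathrm d\rho}\rho .
\end{equation}

\subsection{Pointwise estimates for the renormalized solution}

\begin{proposition}[The interior region and the outgoing derivative]\label{two-bounds}
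Under the assumptions \eqref{standing},
\begin{align}
|R\wh\psi|_{n-4}&\lesssim u^{-1/2}\rho^{-\gamma}&&\text{in }\cR,\label{outgoing}\\
|\wh\varphi|_{n-4}&\lesssim u^{-1-\gamma}&&\text{in }\cR\cap\{\rho\le u\}.\label{interior}
\end{align}
\end{proposition}

\begin{proof}
\step{Step 1: The non-radial case.} Here $\fL=0$ and $\wh\varphi=\varphi$. The bound \eqref{outgoing} follows from \eqref{nonradial-est} and $v\ge(u\rho)^{1/2}$.

For \eqref{interior} we apply Proposition~\ref{energy} to the good field $u\psi$, with $p=1$ and with $n-2$ in place of $n$. Its source is $P_-(u\psi)=L\psi$. Since $v^2\ge u^{2\gamma}\rho^{2-2\gamma}$, splitting into dyadic intervals in $u$ and using \eqref{nonradial-est} gives
\[
\int_{\cR(U)}\rho^2|L\psi|_{n-2}^2\lesssim\int_{\cR(U)}u^{-2\gamma}\rho^{2\gamma-2}v^2|R\psi|_{n-2}^2\lesssim\sum_{1\le2^j\le U}2^{(1-2\gamma)j}\lesssim U^{1-2\gamma}.
\]
We also have $\cI_{1,n-2}[u\psi]\lesssim1$. Indeed, for $\rho\le1$ the integrand is $O(\rho^{2\gamma-2}|\psi|_n^2)$. For $\rho\ge1$ it is bounded by the integrand of $\cI_{1+2\gamma,n}[\Phi]$, where $\Phi$ is the time integral of Proposition~\ref{nonradial}, because $2u\psi=Y\Phi$. Thus $\cB(U)\lesssim U^{1-2\gamma}$, and \eqref{pointwise} gives $|u\psi|_{n-4}^2\lesssim\rho u^{-2\gamma}$. This proves \eqref{interior}.

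\step{Step 2: The radial case.} Let $\Phi=r^{-1/2}\wh m$. By the first identity in \eqref{recover} and $\partial_\rho=L-T$,
\[
\wh\psi=-T\Phi+E,\qquad E\coloneqq L\Phi+\frac{r'}{2r}\Phi+\fL\,r^{-1/2}(\rho-r)\mink .
\]
From \eqref{symbols} and $\gamma<a$ we have $|\rho-r|_n\lesssim\rho^{1-\gamma}$. Together with \eqref{radial-est}, this gives
\[
|E|_{n-3}+|RT\Phi|_{n-4}\lesssim u^{-1/2}\rho^{-\gamma},\qquad|T\Phi|_{n-3}\lesssim u^{-3/2}\rho^{1-\gamma}.
\]
These bounds prove \eqref{outgoing}, and they prove \eqref{interior} on the surface $\{\rho=u\}$. Next, the second identity in \eqref{recover} and \eqref{radial-est} give
\[
|R\wh\varphi|_{n-4}\lesssim u^{-1}\rho^{-1/2}|\Phi|_{n-2}+\rho^{1-\gamma}u^{-1/2}v^{-3/2}\lesssim u^{-3/2}\rho^{1/2-\gamma}.
\]
Since $\gamma<1/2$, the integral of the right-hand side over $0<\rho\le u$ against $\mathrm d\rho/\rho$ is $O(u^{-1-\gamma})$. So \eqref{ray} with $\rho_2=u$ extends \eqref{interior} to all of $\cR\cap\{\rho\le u\}$.
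\end{proof}

\subsection{Proof of the main theorem}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume \eqref{standing}. Where $\rho\le u$ we have $v\sim u$, and \eqref{main-est} is \eqref{interior}.

Now take a point of $\cR$ with $\rho>u$. Follow its outgoing ray to the past until it first meets $\{\rho=u\}$ or $\Sigma$, at a radius $\rho_1\ge u$. At that point $|\wh\psi|_{n-4}\lesssim u^{-1/2-\gamma}$. In the first case this is \eqref{interior}. In the second it holds because $u\sim1$, $|\psi|_n\le1$, and $|r^{1/2}\mink|_n\lesssim1$ on $\Sigma$. By \eqref{ray} and \eqref{outgoing}, at the original point
\[
|\wh\psi|_{n-4}\lesssim u^{-1/2-\gamma}+u^{-1/2}\int_u^\infty s^{-1-\gamma}\dd s\lesssim u^{-1/2-\gamma}.
\]
Since $r\sim v$ when $\rho>u$, this is \eqref{main-est}.
\end{proof}

\appendix
\section{Comparison of the data norms and of the leading coefficients}
This appendix matches our definitions with those of \cite[Sec.~2.7.4]{Gau}, as required for Corollary~\ref{cor}. It plays no part in the proof of Theorem~\ref{main}. We assume $a>1$. In the notation of \cite{Gau}, $G=r'$, $\tilde G=\rho$, and $\Sigma(0)=\Sigma$, and the vector field called $X$ there is our $X/r'$.

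\begin{lemma}[The data norms]\label{norms}
If $0<\delta\le1-2\gamma$, then $\|\varphi\|_n^2\lesssim\mathbf D_{n,\delta}[\varphi]$.
\end{lemma}

\begin{proof}
On $\Sigma$, the families $\{Y,R,\Omega\}$, $\{T,rL,\Omega\}$, and $\{T,(r/r')X,\Omega\}$ define equivalent pointwise norms of each order, by \eqref{symbols} and \eqref{slope}. The definition of $\mathbf D_{n,\delta}[\varphi]$ therefore shows that it controls
\begin{gather*}
\sup_\Sigma\bigl(\jp\rho|\varphi_0|_n^2+|\psi_{\ge1}|_n^2\bigr),\qquad\int_{\Sigma\cap\{\rho\le1\}}\rho^{-2}|\psi_{\ge1}|_n^2,\\
\int_\Sigma\jp\rho^{1-\delta}\bigl(|R\overline\psi|_n^2+|\overline{T\psi}|_n^2+|\overline\psi|_n^2\bigr).
\end{gather*}
These come, in order, from its $L^\infty$ terms, from the zeroth-order part of its energies $\tilde{\mathcal E}_{1+\delta,n-j}[T^j\psi_{\ge1}](0)$, and from its weighted integrals of $\psi_0$, $\varphi_0$, and $\psi_{\ge1}$. The first two quantities bound the first two terms of \eqref{norm}, since $0<\gamma<1/2$. The third bounds the remaining two terms, since $2\gamma\le1-\delta$ and
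\[
\jp\rho|(1-k)\overline\psi|_n+\rho|F|_n\lesssim|R\overline\psi|_n+|\overline{T\psi}|_n+|\overline\psi|_n
\]
by \eqref{slope}.
\end{proof}

\begin{lemma}[The leading coefficients]\label{same-L}
The functional \eqref{Ldef} equals the functional $\fL$ of \cite{Gau}.
\end{lemma}

\begin{proof}
In our notation, and after cancelling a common sign, the functional of \cite{Gau} is $J(0)^{-1}\int_0^\infty r^{1/2}F_0\dd\rho$, where
\[
J(\tau_1)\coloneqq\int_0^\infty I\big|_{\tau=\tau_1}\dd\rho,\qquad I\coloneqq r^{1/2}\cF(r^{1/2}\mink)-r\int_t^\infty\Box\mink\dd t .
\]
We must show that $J(0)=2$. As $a>1$, the bounds \eqref{symbols} hold with $\jp\rho^{-1}$ in place of $\jp\rho^{-a}$. From \eqref{box} we find $\Box\mink=\frac14(\rho r'/r-1)\mink^3$, so the second term of $I$ is $O(v^{-1}\mink)$. The first term equals
\[
r(1-k)^2T\mink+2krL\mink+(kr)'\mink .
\]
Hence, by \eqref{slope},
\[
I=2\rho L\mink+\mink+O(\jp\rho^{-1}\mink)=u^{1/2}v^{-3/2}+O(\jp\rho^{-1}\mink).
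\]
Since $u=\tau+O(1)$ and $v=u+\rho$, it follows that $J(\tau)\to2$ as $\tau\to\infty$. On the other hand, \eqref{conj} and \eqref{PX} give $TI=X(rX\mink)$. The function $rX\mink$ vanishes on the axis and is $O(v^{-1/2})$, so $J$ is constant.
\end{proof}

\end{document}
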